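\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\qed{\hfill $\square$}
\def\R{{\mathbb R}}
\def\d{{\partial}}
\def\eps{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}

\def\rq{\noindent {\it Remark.} }
\def\dem{\noindent {\it Proof.} }

\numberwithin{equation}{section}

\begin{document}
\title{Sharp collapse times for nonlinear Schr\"odinger equations\\
in an arbitrary harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the attractive nonlinearity $|u|^{2\sigma}u$, $n\sigma\geq 2$, in an
isotropic harmonic trap of frequency $\omega$, Carles proved that data with
negative free energy collapse by time $\pi/2\omega$. We establish an evolution
law for arbitrary harmonic traps, and show that this criterion holds if and
only if the largest frequency $\omega$ has multiplicity at least $2/\sigma$.
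In the semi-classical limit, solutions survive almost up to the first time
$T$ at which the number $k$ of simultaneously focusing directions satisfies
$k\sigma\geq 2$. If $k\sigma>2$, every nonzero datum collapses just before
$T$, whatever its energy, and we bound the gap from both sides. For the cubic
equation in dimension three, the gap lies between $C^{-1}\hbar^{2/3}$ and
$C\hbar^{1/3}$, and both exponents are attained.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the breaking time $t_*^\hbar\in\,]0,\infty]$ of the solution to
\begin{equation}\label{eq:u}
\left\{
\begin{split}
i\hbar\d_t u+\frac{\hbar^2}{2}\Delta u&=\frac12\sum_{j=1}^n\omega_j^2x_j^2\,u
+\lambda|u|^{2\sigma}u,\qquad x\in\R^n,\\
u_{\mid t=0}&=u_0 .
\end{split}
\right.
\end{equation}
Throughout, $\omega:=\omega_1\geq\dots\geq\omega_n\geq0$, $\omega>0$,
$\lambda<0$, $\sigma>0$ and $(n-2)\sigma<2$. The case $n=3$, $\sigma=1$
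describes an attractive Bose-Einstein condensate. As in that model we write
$\lambda=a\hbar^2$, and $a<0$ is kept fixed when $\hbar\to0$. The mass and the
energy,
\begin{equation*}
N=\|u\|_{L^2}^2,\qquad
E=\frac12\|\hbar\nabla u\|_{L^2}^2+\frac12\sum_j\omega_j^2\|x_ju\|_{L^2}^2
+\frac{\lambda}{\sigma+1}\|u\|_{L^{2\sigma+2}}^{2\sigma+2},
\end{equation*}
are conserved. The \emph{free energy} of the datum is
$$E_0=\frac12\|\hbar\nabla u_0\|_{L^2}^2
+\frac{\lambda}{\sigma+1}\|u_0\|_{L^{2\sigma+2}}^{2\sigma+2}.$$

For an isotropic trap and $n\sigma\geq2$, Carles \cite{Ca} proved that $E_0<0$
implies $t^\hbar_*\leq\pi/2\omega$ ($E_0=0$ is also allowed, see
\cite{CaRep}). For bounded families of data and the physical nonlinearities,
he also proved that $t_*^\hbar\geq\pi/2\omega-\Lambda\hbar^\alpha$ for some
$\alpha>0$. When $n=3$ and $\sigma=1$, his argument gives any $\alpha<1/3$.

We remove the isotropy assumption and, in the supercritical case, the energy
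assumption, and we find the size of the gap. Let
\begin{equation}\label{eq:T}
\begin{gathered}
F(t)=\{j\ ;\ \cos(\omega_jt)=0\},\qquad k(t)=\#F(t),\\
T=\inf\{t>0\ ;\ k(t)\sigma\geq2\}\in[\pi/2\omega,\infty].
\end{gathered}
\end{equation}
Thus $k(t)$ counts the directions which focus at time $t$, and
$k(\pi/2\omega)$ is the multiplicity of $\omega$. If $T<\infty$, the infimum is
attained, and we set $F=F(T)$, $k=k(T)$ and
\begin{equation}\label{eq:alpha}
\kappa=1-\frac\sigma2\max(n-2,0),\qquad
\alpha=\frac{\kappa}{\kappa+k\sigma-2}.
\end{equation}
Our results are the following.
\begin{itemize}
\item The implication ``$E_0<0\Rightarrow t_*^\hbar\leq\pi/2\omega$'' is true
if and only if $\omega$ has multiplicity at least $2/\sigma$
(Th.~\ref{th:collapse} and Cor.~\ref{cor:iff}). If the multiplicity exceeds
$2/\sigma$, there is a second criterion, which any given nonzero datum meets
when $\omega$ is large or $\hbar$ is small.
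\item For bounded families of data, $t^\hbar_*\to\infty$ as $\hbar\to0$ if
$T=\infty$. Otherwise $t_*^\hbar\geq T-C\hbar^\alpha$, with an arbitrarily small
loss in the exponent when $n=2$ and $k\sigma>2$ (Th.~\ref{th:semi}).
\item If $k\sigma>2$ and the mass stays away from zero, then
$t_*^\hbar\leq T-C^{-1}\hbar^{2/(k\sigma)}$. The exponent $2/(k\sigma)$ is
optimal in every dimension, and $\alpha$ cannot be increased when $n\geq2$
(Th.~\ref{th:semi}).
\end{itemize}
For instance, let $n=3$ and $\sigma=1$, fix $u_0\neq0$, and let $\hbar\to0$. In
an isotropic trap,
$$C^{-1}\hbar^{2/3}\leq\frac{\pi}{2\omega}-t_*^\hbar\leq C\hbar^{1/3},$$
and for a Gaussian the gap is exactly of order $\hbar^{2/3}$. In a cigar-shaped
trap ($\omega_1=\omega_2>\omega_3$), $E_0<0$ implies collapse with a gap of
order $\hbar$. For the frequencies $(3,1,1)$, the solution crosses the focus at
$t=\pi/6$ and collapses just before $t=\pi/2$. For pairwise incommensurable
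frequencies, $t_*^\hbar\to\infty$, even if $E_0<0$.

The closest earlier work is the following. In an isotropic trap with
$n\sigma=2$, the lens transform removes the potential \cite{CaLens}.
Variational blow up criteria have been developed for isotropic traps
(\cite{Zhang}, and recently \cite{HXY}, which also considers high energies)
and for partial confinement \cite{AC}. They do not address the semi-classical
breaking time. In a general trap, Glassey's argument \cite{Glassey} gives
collapse when $n\sigma\geq2$ and
$E<\frac12\omega_n^2\|xu_0\|_{L^2}^2$. For a fixed datum and $\omega_n<\omega$,
this condition fails as $\hbar\to0$. Without potential, criteria at positive
energy are due to Lushnikov \cite{Lu}, Holmer, Platte and Roudenko \cite{HPR},
and Duyckaerts and Roudenko \cite{DR}. We borrow from \cite{HPR} the idea of
bounding the $L^{2\sigma+2}$-norm from below by the mass and the variance.
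Semi-classical focusing in anisotropic traps is discussed in \cite{CaIHP} and
\cite{CM}, for couplings which are at most critical at the focus. The scale
$\hbar^{2/(n\sigma)}$ appears in the WKB analysis of supercritical focal points
for repulsive equations (\cite{CaCascade}, \cite{CaInst}). To our knowledge,
neither the anisotropic criterion nor the sharp bounds on the gap have been
obtained before.

Set $c_j(t)=\cos(\omega_jt)$ and $s_j(t)=\sin(\omega_jt)/\omega_j$, with
$s_j(t)=t$ if $\omega_j=0$. We use the anisotropic form of the operators of
\cite{Ca},
\begin{equation*}
J_j(t)=\frac{\omega_j^2}{\hbar}s_jx_j-ic_j\d_j,\qquad
H_j(t)=c_jx_j+i\hbar s_j\d_j .
\end{equation*}
The letter $A$ always stands for one of $Id$, $J_j(t)$, $H_j(t)$.

\begin{lem}[see \cite{Ca}, \cite{CaSurvey}]\label{lem:op}
The operators $A$ commute with the linear part of (\ref{eq:u}). Moreover:
\begin{itemize}
\item They determine $x_j$ and $\d_j$,
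\begin{equation}\label{eq:invert}
x_j=c_jH_j+\hbar s_jJ_j,\qquad -i\hbar\d_j=\hbar c_jJ_j-\omega_j^2s_jH_j.
\end{equation}
\item They control the derivatives of the modulus,
\begin{equation}\label{eq:dia}
|c_j|\,\big|\d_j|f|\big|\leq|J_jf|,\qquad
\hbar|s_j|\,\big|\d_j|f|\big|\leq|H_jf|.
\end{equation}
\item They obey the chain rule estimate
\begin{equation}\label{eq:chain}
\big|A(|f|^{2\sigma}f)\big|\leq(2\sigma+1)|f|^{2\sigma}|Af|.
\end{equation}
\end{itemize}
\end{lem}
\rq The last two points hold because $J_j$ and $H_j$ are either multiplication
operators, or multiples of $\d_j$ conjugated by a function of modulus one.

\medskip

\noindent{\bf Notations.} The data are taken in the space $\Sigma$ with norm
$\|f\|_\Sigma=\|f\|_{L^2}+\|\nabla f\|_{L^2}+\|xf\|_{L^2}$. We set
$$X(t)=\sum_A\|A(t)u(t)\|_{L^2}.$$
Then $X(0)$ is comparable to $\|u_0\|_\Sigma$ uniformly in $\hbar$, and by
(\ref{eq:invert}), $X(t)$ controls $\|u(t)\|_\Sigma$ for fixed $\hbar$.
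Constants $C$ do not depend on $\hbar$, and $f\asymp g$ means
$C^{-1}g\leq f\leq Cg$. The conjugate exponent of $r$ is $r'$.

\medskip

\noindent Sect.~\ref{sec:exist} collects the local theory and the linear
estimates. Sect.~\ref{sec:collapse} contains the evolution law and the collapse
criteria at fixed $\hbar$. The semi-classical bounds and their optimality are
proved in Sect.~\ref{sec:semi}.

\section{Existence results}
\label{sec:exist}

The following facts are known; see \cite{Caz} and \cite[Sect.~2]{CaTime}, where
the virial identities are computed coordinate by coordinate.

\begin{prop}\label{prop:local}
For $u_0\in\Sigma$, (\ref{eq:u}) has a unique maximal solution
$u\in C([0,t_*^\hbar[;\Sigma)$ such that $u$, $\nabla u$ and $xu$ belong to
$L_{\rm loc}^{(4\sigma+4)/(n\sigma)}([0,t_*^\hbar[;L^{2\sigma+2})$. It conserves
$N$ and $E$. If $t_*^\hbar<\infty$, then $\|\nabla u(t)\|_{L^2}\to\infty$ as
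$t\to t_*^\hbar$. The functions $V_j=\|x_ju\|_{L^2}^2$ and
$M_j=\hbar\operatorname{Im}\int x_j\overline u\,\d_ju$ are $C^1$, and
\begin{equation}\label{eq:virial}
\dot V_j=2M_j,\qquad
\dot M_j=\|\hbar\d_ju\|_{L^2}^2-\omega_j^2V_j
+\frac{\lambda\sigma}{\sigma+1}\|u\|_{L^{2\sigma+2}}^{2\sigma+2}.
\end{equation}
The same holds from any initial time, and backward in time.
\end{prop}

At a partial focus, the solution concentrates in some variables only. We
therefore need Strichartz estimates which treat two groups of variables
differently, as is done on product spaces in \cite{TV}. Let $U(t)$ be the group
solving (\ref{eq:u}) with $\lambda=0$. Split the coordinates in any way as
$x=(y,z)\in\R^d\times\R^{n-d}$, $0\leq d\leq n$.

\begin{lem}\label{lem:stri}
Let $2\leq r_2\leq r_1<\infty$, and assume
$$\frac2q:=d\left(\frac12-\frac1{r_1}\right)
+(n-d)\left(\frac12-\frac1{r_2}\right)<1.$$
For an interval $I$ of length at most $\pi/2\omega$, set
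$$\|f\|_{{\mathcal S}(I)}=\|f\|_{L^\infty(I;L^2)}
+\hbar^{1/q}\|f\|_{L^q(I;L^{r_1}_yL^{r_2}_z)}.$$
If $t'\in I$ and $f(t)=U(t-t')f_0-i\hbar\int_{t'}^tU(t-s)\Phi(s)ds$, then
$$\|f\|_{{\mathcal S}(I)}\leq C\|f_0\|_{L^2}
+C\hbar^{1/q'}\|\Phi\|_{L^{q'}(I;L^{r_1'}_yL^{r_2'}_z)}.$$
\end{lem}
\dem The operator $U(t)$ is a tensor product of one-dimensional unitary
operators. By Mehler's formula, their kernels are bounded by
$C|\hbar t|^{-1/2}$ for $0<|t|\leq\pi/2\omega$. Hence $U(t)$ maps $L^2$ to $L^2$
with norm $1$, $L^1_yL^2_z$ to $L^\infty_yL^2_z$ with norm at most
$C|\hbar t|^{-d/2}$, and $L^1$ to $L^\infty$ with norm at most
$C|\hbar t|^{-n/2}$. By interpolation, it maps $L^{r_1'}_yL^{r_2'}_z$ to
$L^{r_1}_yL^{r_2}_z$ with norm at most $C|\hbar t|^{-2/q}$. Since $q>2$, the
$TT^*$ argument and the Hardy-Littlewood-Sobolev inequality give the result,
as in the non-endpoint case of \cite{KT}.~\qed

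\medskip

\rq By the Christ-Kiselev lemma \cite{CK}, $\Phi$ may also be measured in the
dual of any usual non-endpoint Strichartz space. In view of
Prop.~\ref{prop:local} and (\ref{eq:chain}), $\|Au\|_{{\mathcal S}(I)}$ is
therefore finite on compact subintervals of the lifespan.

\section{Wave collapse}
\label{sec:collapse}

Consider a time interval on which no $c_j$ vanishes, and a positive $C^1$
weight $\ell(t)$. Define
\begin{gather*}
b_j=\omega_j\tan(\omega_jt),\qquad b=-\frac{\dot\ell}{\ell},\qquad
m_j=\frac{\ell^2}{c_j^2},\qquad
P=\frac{|a|}{\sigma+1}\|u\|_{L^{2\sigma+2}}^{2\sigma+2},\\
Y_j=\frac{\|x_ju\|_{L^2}^2}{c_j^2},\qquad K_j=\|J_ju\|_{L^2}^2,\qquad
D_j=\operatorname{Re}\int\frac{x_j}{c_j}\,\overline u\,J_ju,
\end{gather*}
so that $D_j^2\leq Y_jK_j$, and introduce the weighted energy
$${\mathcal E}=\frac12\sum_jm_jK_j-\ell^2P.$$

\begin{lem}\label{lem:e}
Along a solution of (\ref{eq:u}),
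\begin{gather*}
\dot Y_j=\frac{2\hbar}{c_j^2}D_j,\qquad
\dot D_j=\hbar\left(\frac{K_j}{c_j^2}-\sigma P\right),\\
\dot{\mathcal E}=\sum_j(b_j-b)m_jK_j+\Big(2b-\sigma\sum_jb_j\Big)\ell^2P.
\end{gather*}
\end{lem}
\rq For an isotropic trap and $\ell=\cos(\omega t)$, the last identity is the
evolution law of \cite{Ca}.

\medskip

\dem Since $\hbar J_j/c_j=b_jx_j-i\hbar\d_j$, we have
$$\hbar D_j=M_j+b_jV_j,\qquad
\frac{\hbar^2K_j}{c_j^2}=\|\hbar\d_ju\|_{L^2}^2+2b_jM_j+b_j^2V_j.$$
The first two identities follow from (\ref{eq:virial}), $\dot c_j=-b_jc_j$ and
$\dot b_j=\omega_j^2+b_j^2$. Next,
$$\hbar^2\ell^{-2}{\mathcal E}
=E+\sum_j\Big(b_jM_j+\frac12(b_j^2-\omega_j^2)V_j\Big).$$
As $E$ is constant, the derivative of the right hand side equals
$$\sum_jb_j\Big(\dot M_j+2b_jM_j+(\omega_j^2+b_j^2)V_j\Big)
=\hbar\sum_jb_j\dot D_j .$$
Thus $\dot{\mathcal E}+2b{\mathcal E}=\sum_jb_j(m_jK_j-\sigma\ell^2P)$, which is
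the third identity.~\qed

\medskip

The main consequence at fixed $\hbar$ is the following.

\begin{theo}\label{th:collapse}
Assume that the multiplicity $k$ of $\omega$ satisfies $k\sigma\geq2$. Let
$y=(x_1,\dots,x_k)$ and $u_0\in\Sigma\setminus\{0\}$.
\begin{enumerate}
\item If $E_0\leq0$, then $t_*^\hbar\leq\pi/2\omega$. If $E_0<0$, then
$t_*^\hbar\leq\omega^{-1}\arctan(\omega\theta)$, where $\theta$ is the positive
root of
$$\|yu_0\|_{L^2}^2
+2\theta\hbar\operatorname{Im}\int\overline{u_0}\,y\cdot\nabla_yu_0
+2E_0\theta^2=0.$$
\item If $k\sigma>2$, there is $C_0=C_0(n,k,\sigma)$ with the following
property. Set
$$\Theta=C_0\left(\frac{\omega^2\|xu_0\|_{L^2}^{2+n\sigma}}
{|\lambda|\,\|u_0\|_{L^2}^{2+(n+2)\sigma}}\right)^{1/(k\sigma)}.$$
If $\Theta\|\hbar\nabla u_0\|_{L^2}\leq\omega\|xu_0\|_{L^2}$, then
$t_*^\hbar\leq\omega^{-1}\arctan\Theta$.
\end{enumerate}
\end{theo}
\rq For fixed $u_0$ and $a$, $\Theta$ is proportional to
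$(\omega/\hbar)^{2/(k\sigma)}$. The condition in the second part thus holds as
soon as $\omega/\hbar$ is large, however small $u_0$ is.

\medskip

We choose the weight so as to cover later foci too. With $T$, $F$, $k$ as in
the introduction, we work on an interval $[t_0,T[$, with the new time
$$\tau(t)=\hbar\int_{t_0}^t\ell(s)^{-2}ds.$$
\begin{itemize}
\item If $T=\pi/2\omega$, we take $t_0=0$ and $\ell=\cos(\omega t)$. Then
$\tau=\hbar\tan(\omega t)/\omega$.
\item If $\pi/2\omega<T<\infty$ and $k\sigma>2$, we take $\ell=\omega(T-t)$, and
$t_0$ close to $T$, independent of $\hbar$. Then
$\tau=\hbar\omega^{-2}\big((T-t)^{-1}-(T-t_0)^{-1}\big)$.
\end{itemize}
In both cases no $c_j$ vanishes on $[t_0,T[$, and there is $\Gamma\geq1$ such
that on this interval,
\begin{equation}\label{eq:weight}
\begin{gathered}
b_j\leq b\ \text{ and }\ m_j\leq\Gamma\quad(1\leq j\leq n),\qquad
m_j\geq\Gamma^{-1}\quad(j\in F),\\
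2b\leq\sigma\sum_jb_j,\qquad \omega\tau\ell\leq\hbar .
\end{gathered}
\end{equation}
In the first case $\Gamma=1$, because $0\leq b_j\leq b$ and $c_j\geq\ell$, with
$b_j=b$ and $c_j=\ell$ for $j\in F$. In the second case, for $j\in F$,
$$|c_j|=\sin\big(\omega_j(T-t)\big),\qquad
b_j=\omega_j\cot\big(\omega_j(T-t)\big)\leq\frac1{T-t}=b.$$
For $j\notin F$, $b_j$ and $1/c_j$ are bounded near $T$. Hence
$\sigma\sum b_j/b\to k\sigma>2$ as $t\to T$, and (\ref{eq:weight}) follows. In
both cases we also have
\begin{equation}\label{eq:gap}
T-t\asymp\ell(t)\asymp\big(1+\tau(t)/\hbar\big)^{-1}.
\end{equation}

Denote $d/d\tau$ by a prime, and let $D=\sum_{j\in F}D_j$. Lemma~\ref{lem:e},
(\ref{eq:weight}) and $\dot m_j=2(b_j-b)m_j$ give
\begin{equation}\label{eq:system}
m_j'\leq0,\qquad {\mathcal E}'\leq0,\qquad Y_j'=2m_jD_j,\qquad
D'=2{\mathcal E}-G,
\end{equation}
where
$$G=\sum_{j\notin F}m_jK_j+(k\sigma-2)\ell^2P\geq0.$$
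The next lemma shows that $G$ alone can force collapse.

\begin{lem}\label{lem:collapse}
Assume $T<\infty$ and $k\sigma>2$. Let $u\neq0$ be a solution defined at time
$t_0$, and set $L^2=\sum_jY_j(t_0)$, $K=\sum_jK_j(t_0)$. There is
$C_0=C_0(n,k,\sigma,\Gamma)$ such that if
\begin{equation}\label{eq:Theta}
\Theta:=C_0\left(\frac{\omega^2L^{2+n\sigma}}
{|\lambda|N^{1+\sigma+n\sigma/2}}\right)^{1/(k\sigma)}
\quad\text{satisfies}\quad\hbar\Theta\sqrt K\leq\omega L,
\end{equation}
then $t_*^\hbar<T$ and $\tau(t_*^\hbar)\leq\hbar\Theta/\omega$.
\end{lem}
\dem In this proof, constants depend only on $n,k,\sigma,\Gamma$, and not on
$C_0$. Suppose that $u$ exists for $0\leq\tau\leq S:=\hbar\Theta/\omega$. By
assumption, $S\sqrt K\leq L$. At $\tau=0$ we have $D\leq L\sqrt K$ and
$2{\mathcal E}\leq\Gamma K$. So (\ref{eq:system}) yields
$$D(\tau)\leq(1+\Gamma)\frac{L^2}{S}-\int_0^\tau G,\qquad0\leq\tau\leq S.$$
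Let $\Pi=\prod_{j\in F}m_j$ and $W=\sum_{j\in F}(\Pi/m_j)Y_j$. The functions
$\Pi$ and $\Pi/m_j$ are nonincreasing, with values in
$[\Gamma^{-k},\Gamma^k]$. Hence $W'\leq2\Pi D$, and by integration
$$W(\tau)+2\Gamma^{-k}\int_0^\tau(\tau-s)G(s)ds\leq CL^2.$$
Both terms on the left are nonnegative. Therefore
\begin{equation}\label{eq:Gint}
Y_j\leq CL^2\ \text{ on }[0,S]\quad(j\in F),\qquad
\int_0^{S/2}G\leq\frac{CL^2}{S}.
\end{equation}
For $j\notin F$ we have
$|(\sqrt{Y_j})'|\leq m_j\sqrt{K_j}\leq\sqrt{\Gamma G}$. By (\ref{eq:Gint}) and
the Cauchy-Schwarz inequality, $\sqrt{Y_j}\leq CL$ on $[0,S/2]$. Altogether,
$\sum_{j=1}^nY_j\leq C_1L^2$ on $[0,S/2]$.

For such $\tau$, Chebyshev's inequality shows that the ellipsoid
$$\Omega=\Big\{x\ ;\ \sum_jx_j^2/c_j^2\leq2C_1L^2/N\Big\}$$
carries a mass at least $N/2$. Since $|c_j|\leq1$ for all $j$, and
$|c_j|\leq\sqrt\Gamma\ell$ for $j\in F$, we have
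$|\Omega|\leq C(L^2/N)^{n/2}\ell^k$. H\"older's inequality gives
$\|u\|_{L^{2\sigma+2}}^{2\sigma+2}\geq(N/2)^{\sigma+1}|\Omega|^{-\sigma}$. Using
$\omega\tau\ell\leq\hbar$, we get
$$G(\tau)\geq(k\sigma-2)\ell^2P\geq
\frac{|a|N^{1+\sigma+n\sigma/2}}{CL^{n\sigma}}
\left(\frac{\omega\tau}{\hbar}\right)^{k\sigma-2}.$$
Integrate over $[0,S/2]$ and compare with (\ref{eq:Gint}). Since
$|a|S^2=|\lambda|\Theta^2/\omega^2$, the result is
$$|\lambda|N^{1+\sigma+n\sigma/2}\Theta^{k\sigma}
\leq C_2\,\omega^2L^{2+n\sigma}.$$
This is a contradiction if $C_0^{k\sigma}>C_2$.~\qed

\medskip

\noindent\emph{Proof of Theorem~\ref{th:collapse}.} Here $T=\pi/2\omega$,
$t_0=0$ and $\Gamma=1$, so the second part is Lemma~\ref{lem:collapse}.

For the first part, note that $\hbar^2{\mathcal E}(0)=E_0$. If $t_*^\hbar>T$,
then ${\mathcal E}(t)$ tends to $\omega^2\|yu(T)\|_{L^2}^2/(2\hbar^2)>0$ as
$t\to T$. Since ${\mathcal E}$ is nonincreasing, this forces $E_0>0$. Finally,
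$m_j=1$ for $j\in F$, so $Y=\sum_{j\in F}Y_j$ satisfies $Y'=2D$ and
$Y''\leq4{\mathcal E}(0)$. As long as $u$ exists,
$$0<Y(\tau)\leq Y(0)+2D(0)\tau+2{\mathcal E}(0)\tau^2.$$
If $E_0<0$, the right hand side vanishes at $\tau=\hbar\theta$.~\qed

\section{Sharp bounds for the breaking time}
\label{sec:semi}

We now fix $a<0$ and the frequencies, and let $\hbar\to0$. Recall that $T$, $k$
and $\alpha$ are defined by (\ref{eq:T}) and (\ref{eq:alpha}). If $k\sigma>2$,
then $\alpha<2/(k\sigma)<1$. If $k\sigma=2$, then $\alpha=1$.

\begin{theo}\label{th:semi}
Let $(u_0^\hbar)$ denote a family of data bounded in $\Sigma$. The following
estimates hold for $\hbar$ sufficiently small.
\begin{enumerate}
\item If $T=\infty$, then $t_*^\hbar\to\infty$. If $T<\infty$, then
$$t_*^\hbar\geq T-C\hbar^\alpha.$$
When $n=2$ and $k\sigma>2$, $\alpha$ is to be replaced here by any smaller
positive number.
\item If $T<\infty$, $k\sigma>2$ and $\inf_\hbar\|u_0^\hbar\|_{L^2}>0$, then
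$$t_*^\hbar\leq T-C^{-1}\hbar^{2/(k\sigma)}.$$
\item Assume $T<\infty$ and $k\sigma>2$. Let $\gamma\in[\alpha,2/(k\sigma)]$ if
$n\geq2$, and $\gamma=2/(k\sigma)$ if $n=1$. There is a family bounded in
$\Sigma$ for which
\begin{equation}\label{eq:sharp}
T-t_*^\hbar\asymp\hbar^\gamma.
\end{equation}
For $\gamma=2/(k\sigma)$, its mass is independent of $\hbar$. If moreover
$T=\pi/2\omega$, one can take for $u_0$ any nonzero multiple of
$(1+|x|^2)^{-n}$ or, when $\sigma$ is an integer, any fixed Gaussian.
\end{enumerate}
\end{theo}
\rq Some cases are not settled by this theorem. The families we construct for
$\gamma<2/(k\sigma)$ have a mass tending to zero, and we do not know whether
$\alpha$ remains optimal when the mass is bounded from below. We do not claim
that $\alpha$ is optimal for $n=1$. If $k\sigma=2$ and $T>\pi/2\omega$, we prove
only the lower bound.

\begin{cor}\label{cor:iff}
\begin{enumerate}
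\item For any fixed $\hbar>0$ and $\lambda<0$, the supremum of $t_*^\hbar$ over
all data with $E_0<0$ is at least $T$. In particular, all these data collapse by
time $\pi/2\omega$ if and only if $\omega$ has multiplicity at least
$2/\sigma$.
\item If $\omega$ has multiplicity $2/\sigma$, and $u_0$ is fixed with $E_0<0$,
then $\pi/2\omega-t_*^\hbar\asymp\hbar$ as $\hbar\to0$.
\end{enumerate}
\end{cor}
\dem If $u$ solves (\ref{eq:u}) with parameters $(\hbar,\lambda)$, then
$$\left(\frac{\lambda\hbar_1}{\lambda_1\hbar}\right)^{1/(2\sigma)}
u\big(t,\sqrt{\hbar/\hbar_1}\,x\big)$$
solves it with parameters $(\hbar_1,\lambda_1)$. This scaling preserves the
breaking time and the sign of $E_0$. The supremum is therefore independent of
$(\hbar,\lambda)$. By Th.~\ref{th:semi}, applied to a fixed datum with $E_0<0$,
it is at least $T$. The equivalence now follows from Th.~\ref{th:collapse}. For
the second part, the root $\theta$ in Th.~\ref{th:collapse} is proportional to
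$1/\hbar$, and $\alpha=1$.~\qed

\subsection{The lower bound}

The first part of Th.~\ref{th:semi} is contained in the next lemma. Its proof
follows the continuity argument of \cite{Ca}. The mixed norms allow us to cross
every focus with $k(t)\sigma<2$, and to reach the exponent $\alpha$ at a partial
focus.

\begin{lem}\label{lem:bound}
Let $R>0$ and $0<T_1<T$. For $\hbar$ small, any solution such that
$X(t')\leq R$ for some $t'\in[0,T_1]$ exists on $[0,T_1]$, and satisfies
$X\leq C$ there. If $T<\infty$, the same conclusion holds on
$[0,T-\Lambda\hbar^\alpha]$ for some $\Lambda>0$, with the same proviso as above
when $n=2$.
\end{lem}
\dem Fix a finite time $t_1\in[0,T]$, and let $k_1=k(t_1)$ and
$\eta(t)=|t-t_1|+\hbar$. By (\ref{eq:dia}), there is an open interval
$I_1\ni t_1$, independent of $\hbar$ and of length at most $\pi/2\omega$, on
which
\begin{equation}\label{eq:mod}
\begin{aligned}
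\big|\d_j|u|\big|&\leq C|J_ju|&&\text{if }j\notin F(t_1),\\
\eta\big|\d_j|u|\big|&\leq C\big(|J_ju|+|H_ju|\big)&&\text{if }j\in F(t_1).
\end{aligned}
\end{equation}
Let $I\subset I_1$ be a compact interval on which $u$ is defined, and let
$t'\in I$. We shall choose the exponents in Lemma~\ref{lem:stri} so that
$Z=\sum_A\|Au\|_{{\mathcal S}(I)}$ satisfies
\begin{equation}\label{eq:boot}
Z\leq C_1X(t')+C_1\delta(I)Z^{2\sigma+1},
\end{equation}
with $C_1\geq2$ and an explicit $\delta(I)$. By Lemmas~\ref{lem:op} and
\ref{lem:stri}, it suffices to prove that
$${\mathcal N}:=\hbar^{1/q'}
\big\||u|^{2\sigma}Au\big\|_{L^{q'}(I;L^{r_1'}_yL^{r_2'}_z)}
\leq C\delta(I)Z^{2\sigma+1}.$$

\noindent\emph{The case $k_1\leq n-2$.} Let $z$ consist of two coordinates with
indices outside $F(t_1)$. Take $r_1=2\sigma+2$, and $r_2\in\,]2,r_1]$ so close
to $2$ that
$$\nu:=1-\frac{2\sigma+2}{q}
=1-\frac{(n-2)\sigma}{2}-(\sigma+1)\left(1-\frac2{r_2}\right)>0.$$
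Define $p$ by $2\sigma/p=1-2/r_2$. Then $p\geq r_2>2$, so
$W^{1,r_2}(\R^2)\subset L^p(\R^2)$. With (\ref{eq:mod}), this gives
$\|u\|_{L^{r_1}_yL^p_z}\leq C\sum_A\|Au\|_{L^{r_1}_yL^{r_2}_z}$. By H\"older's
inequality,
$$\big\||u|^{2\sigma}Au\big\|_{L^{r_1'}_yL^{r_2'}_z}
\leq\|u\|_{L^{r_1}_yL^p_z}^{2\sigma}\|Au\|_{L^{r_1}_yL^{r_2}_z}.$$
H\"older's inequality in time then yields
${\mathcal N}\leq C\hbar^{1/q'}|I|^\nu(\hbar^{-1/q}Z)^{2\sigma+1}$. Thus
(\ref{eq:boot}) holds with $\delta(I)=\hbar^\nu$.

\medskip

\noindent\emph{The case $k_1\geq n-1$.} Let $y$ consist of the coordinates with
indices in $F(t_1)$, so that $z$ is one-dimensional or absent. Take
$p=2k_1/(n-2)$ if $n\geq3$, $p$ finite and large if $n=2$, and $p=\infty$ if
$n=1$. Then
\begin{equation}\label{eq:embed}
\|f\|_{L^p_yL^\infty_z}\leq C\|f\|_{H^1(\R^n)}.
\end{equation}
If $k_1=n$ or $n=1$, this is Sobolev's inequality. Otherwise, it follows from
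$$\int\sup_z|f|^pdy\leq p\|f\|_{L^{2p-2}}^{p-1}\|\d_zf\|_{L^2}$$
and Sobolev's inequality, since $2p-2=2n/(n-2)$ when $n\geq3$. Apply
(\ref{eq:embed}) to $f=\eta^{k_1/2}|u|(t,\eta y,z)$, whose $H^1$-norm is at most
$CX(t)$ by (\ref{eq:mod}). We obtain
\begin{equation}\label{eq:decay}
\|u(t)\|_{L^p_yL^\infty_z}\leq C\eta(t)^{-k_1(1/2-1/p)}X(t).
\end{equation}
Take $r_2=2$, and define $r_1$ by $1-2/r_1=2\sigma/p$. Then $r_1<\infty$ and
$2/q=k_1\sigma/p<1$. Set $\kappa_1=1-2/q$. We have $\kappa_1=\kappa$ if
$n\neq2$, and $\kappa_1\uparrow\kappa$ as $p\to\infty$ if $n=2$. Since
$1/q'=1/q+\kappa_1$, H\"older's inequality and (\ref{eq:decay}) give
(\ref{eq:boot}) with
$$\delta(I)=\left(\hbar\int_I\eta(t)^{-\beta}dt\right)^{\kappa_1},\qquad
\beta=\frac{2\sigma k_1}{\kappa_1}\left(\frac12-\frac1p\right)
=2+\frac{k_1\sigma-2}{\kappa_1}.$$

\noindent\emph{Conclusion.} Let $I\subset I_1$ be a compact interval containing
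a time $t'$ at which $u$ is defined, and assume that
$$C_1\delta(I)\big(2C_1X(t')\big)^{2\sigma}<\frac12.$$
By (\ref{eq:boot}) and continuity, $Z\leq2C_1X(t')$ on every compact
subinterval of $I$ which contains $t'$ and lies in the lifespan. By
Prop.~\ref{prop:local}, $u$ exists on all of $I$, with this bound.

If $t_1<T$, then $k_1\sigma<2$, so $\beta<2$ in the second case. In both cases,
$\delta(I_1)\to0$ as $\hbar\to0$. Covering $[0,T_1]$ by finitely many intervals
$I_1$ proves the first assertion.

If $t_1=T$, then $k\geq n-1$, because $k\sigma\geq2>(n-2)\sigma$. We are in the
second case, with $\beta\geq2$. Fix $t'\in I_1\cap\,]0,T[$. We already know that
$X(t')\leq C$. For $I=[t',T-\Lambda\hbar^{1/(\beta-1)}]$,
$$\delta(I)\leq\Lambda^{-(\beta-1)\kappa_1},$$
which is small enough if $\Lambda$ is large. Since
$1/(\beta-1)=\kappa_1/(\kappa_1+k\sigma-2)$, the second assertion
follows.~\qed

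\subsection{The upper bound}

\noindent\emph{Proof of the second part of Theorem~\ref{th:semi}.} Let $t_0$,
$L$ and $K$ be as in Sect.~\ref{sec:collapse}. By Lemma~\ref{lem:bound}, $u$ is
defined at time $t_0$, and $X(t_0)\leq C$. From (\ref{eq:invert}),
$L+\sqrt K\leq C$. By (\ref{eq:dia}), at time $t_0$,
$$N=-2\int x_1|u|\,\d_1|u|\leq2L\sqrt K.$$
Since $N$ is bounded from below, so is $L$. Therefore
$\Theta\asymp\hbar^{-2/(k\sigma)}$, and (\ref{eq:Theta}) holds for small
$\hbar$, because $k\sigma>2$. Lemma~\ref{lem:collapse} and (\ref{eq:gap}) give
$T-t_*^\hbar\geq C^{-1}\hbar^{2/(k\sigma)}$.~\qed

\subsection{Optimality}

We need solutions which live as long as Lemma~\ref{lem:collapse} permits. We
construct them by Grenier's phase-amplitude decomposition \cite{Grenier}, in
spaces of analytic functions. The use of analyticity in this context goes back
to G\'erard \cite{Gerard}. Let
$$\chi(x)=(1+|x|^2)^{-n}.$$
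We factor $\chi$ out of the amplitude in order to handle non-integer $\sigma$.
Write $f(x)=\int e^{ix\cdot\zeta}\widehat f(\zeta)d\zeta$, and let
${\mathcal A}$ be the Banach algebra with norm
$\int e^{|\zeta|/2}|\widehat f(\zeta)|d\zeta$.

\begin{lem}\label{lem:wkb}
Let $0<\eps\leq1$, and let $\tilde m_j$, $h$ be continuous real functions on
$[0,1]$, bounded in absolute value by $R$. Assume either that $w_0=1$, or that
$\sigma$ is an integer and $w_0\in{\mathcal A}$. There is
$t_1=t_1(n,\sigma,R,w_0)\in\,]0,1]$ such that
\begin{equation}\label{eq:psi}
i\eps\d_t\psi+\frac{\eps^2}{2}\sum_j\tilde m_j(t)\d_j^2\psi
=h(t)|\psi|^{2\sigma}\psi,\qquad\psi_{\mid t=0}=\chi w_0,
\end{equation}
has a solution with $\psi,\nabla\psi,x\psi\in C([0,t_1];L^2\cap L^\infty)$.
\end{lem}
\dem We first check that $\chi^{2\sigma}$, $\chi_j:=\d_j\chi/\chi$ and
$\chi_{jj}:=\d_j^2\chi/\chi$ belong to ${\mathcal A}$. From
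$|\zeta|/2\leq|\zeta|^2/(8r)+r/2$, we get for $r>0$,
$$\|e^{-r|x|^2}\|_{\mathcal A}\leq Ce^{r/2},\qquad
\|x_je^{-r|x|^2}\|_{\mathcal A}\leq Cr^{-1/2}e^{r/2}.$$
For $s>0$, $(1+|x|^2)^{-s}=C_s\int_0^\infty r^{s-1}e^{-r}e^{-r|x|^2}dr$. Hence
$(1+|x|^2)^{-s}$ and $\chi_j=-2nx_j(1+|x|^2)^{-1}$ are in ${\mathcal A}$. So is
$\chi_{jj}=(1+1/n)\chi_j^2-2n(1+|x|^2)^{-1}$.

The function $\psi=\chi we^{i\phi/\eps}$, with $\phi$ real and $\xi=\nabla\phi$,
solves (\ref{eq:psi}) provided that $\phi(0)=0$, $w(0)=w_0$, and
\begin{align}
\d_t\phi&=-\frac12\sum_j\tilde m_j\xi_j^2-h\chi^{2\sigma}|w|^{2\sigma},
\label{eq:phi}\\
\d_tw-\frac{i\eps}2\sum_j\tilde m_j\d_j^2w
&=-\sum_j\tilde m_j\Big(\xi_j\d_jw+\chi_j\xi_jw+\frac12w\,\d_j\xi_j\Big)
\nonumber\\
&\quad+\frac{i\eps}2\sum_j\tilde m_j\big(2\chi_j\d_jw+\chi_{jj}w\big).
\label{eq:w}
\end{align}
We solve (\ref{eq:w}) together with the gradient of (\ref{eq:phi}), in the
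unknowns $(w,\xi)$. On $[0,t_1]$, let $\rho(t)=\frac12-\frac{t}{4t_1}$. For $f$
such that $\widehat f(\cdot,\zeta)$ is continuous for almost every $\zeta$, set
$f^*(\zeta)=\sup_te^{\rho(t)|\zeta|}|\widehat f(t,\zeta)|$, and define two
Banach spaces by
$$\|f\|_{\mathcal X}=\int f^*(\zeta)d\zeta,\qquad
\|f\|_{\mathcal Y}=\int\frac{f^*(\zeta)}{1+|\zeta|}d\zeta.$$
The space ${\mathcal X}$ is a Banach algebra, stable under conjugation, and
$\|f\|_{\mathcal Y}+\|\d_jf\|_{\mathcal Y}\leq\|f\|_{\mathcal X}$. Moreover,
\begin{equation}\label{eq:bilinear}
\|f_1\d_jf_2\|_{\mathcal Y}\leq4\|f_1\|_{\mathcal X}\|f_2\|_{\mathcal X}.
\end{equation}
Indeed, if $\zeta=\zeta_1+\zeta_2$ and $r=|\zeta_1|+|\zeta_2|-|\zeta|\geq0$,
then $|\zeta_2|e^{-\rho r}\leq(|\zeta|+r)e^{-r/4}\leq|\zeta|+4$.

Let $w_{\rm lin}$ solve (\ref{eq:w}) with zero right hand side. Either
$w_{\rm lin}=1$, or $\|w_{\rm lin}\|_{\mathcal X}\leq\|w_0\|_{\mathcal A}$.
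Consider the set of $(w,\xi)$, with $\xi$ real, such that
$$\|w-w_{\rm lin}\|_{\mathcal X}+\sum_j\|\xi_j\|_{\mathcal X}\leq\frac12.$$
On this set, $|w|^{2\sigma}=w^\sigma\overline w^\sigma$ is either a polynomial,
or a convergent power series in $w-1$ and $\overline w-1$. By
(\ref{eq:bilinear}), the right hand sides of the equations for $w$ and $\xi$ are
bounded and Lipschitz maps from this set to ${\mathcal Y}$, uniformly in $\eps$
and $t_1$. The linear propagators are Fourier multipliers of modulus one, and
$$(1+|\zeta|)\int_0^te^{(\rho(t)-\rho(s))|\zeta|}ds\leq5t_1.$$
So the Duhamel operators map ${\mathcal Y}$ to ${\mathcal X}$ with norm at most
$5t_1$. For $t_1$ small, the contraction principle provides a solution
$(w,\xi)$.

Define $\phi$ by integrating (\ref{eq:phi}) in time. Then $\nabla\phi=\xi$.
Since $\rho\geq1/4$, $w$, $\phi$ and all their space derivatives belong to
$C([0,t_1];L^\infty)$. The lemma follows.~\qed

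\medskip

\noindent\emph{Proof of the third part of Theorem~\ref{th:semi}.} Let $t_0$,
$\ell$ and $\tau$ be as in Sect.~\ref{sec:collapse}. On $[t_0,T[$, we use the
anisotropic lens transform (see \cite{CD}),
$$u(t,x)=\prod_j\left(|c_j|^{-1/2}e^{-ib_jx_j^2/(2\hbar)}\right)
v\left(\tau(t),\frac{x_1}{c_1},\dots,\frac{x_n}{c_n}\right).$$
A direct computation shows that it turns (\ref{eq:u}) into
\begin{equation}\label{eq:v}
i\d_\tau v+\frac12\sum_jm_j\d_j^2v=ag|v|^{2\sigma}v,\qquad
g=\ell^2\prod_j|c_j|^{-\sigma},
\end{equation}
and that $N=\|v\|_{L^2}^2$, $Y_j=\|x_jv\|_{L^2}^2$, $K_j=\|\d_jv\|_{L^2}^2$.
For $j\notin F$, $|c_j|$ is bounded from below on $[t_0,T]$. So
(\ref{eq:weight}) and (\ref{eq:gap}) give
\begin{equation}\label{eq:g}
g\leq C(1+\tau/\hbar)^{k\sigma-2}.
\end{equation}

Define $S$, $\mu$ and $\eps$ by
$$S=\hbar^{1-\gamma},\qquad\mu^{2+(n-2)\sigma}=\hbar^{2-k\sigma\gamma},\qquad
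\eps=S/\mu^2.$$
If $\gamma=2/(k\sigma)$, then $\mu=1$ and $\eps\leq1$. If $n\geq2$ and
$\alpha\leq\gamma\leq2/(k\sigma)$, then $\mu\leq1$, and since
$2+(n-2)\sigma=2(2-\kappa)$,
$$\eps^{2-\kappa}=\hbar^{\gamma(\kappa+k\sigma-2)-\kappa}\leq1.$$
For a constant $B>0$, prescribe $u$ at time $t_0$ by
$$v(0,x)=B\mu^{1-n/2}\chi(x/\mu).$$
Then $N\asymp B^2\mu^2$, $L\asymp B\mu^2$ and $K\asymp B^2$. By
(\ref{eq:invert}), $X(t_0)\leq CB$. From Lemma~\ref{lem:bound}, for small
$\hbar$ the solution extends backward to $t=0$, and $u_0^\hbar:=u(0)$ is bounded
in $\Sigma$. Its mass is independent of $\hbar$ when $\mu=1$.

We first bound the breaking time from above. In (\ref{eq:Theta}) we have, with
constants independent of $B$,
$$\Theta\asymp B^{-2/k}\hbar^{-\gamma},\qquad
\frac{\hbar\Theta\sqrt K}{\omega L}\asymp B^{-2/k}\eps.$$
Fix $B$ large. Then Lemma~\ref{lem:collapse} applies, so $t_*^\hbar<T$ and
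$\tau(t_*^\hbar)\leq CS$.

For the bound from below, write $v(\tau,x)=B\mu^{1-n/2}\psi(\tau/S,x/\mu)$.
Equation (\ref{eq:v}) becomes (\ref{eq:psi}), with $w_0=1$,
$\tilde m_j=m_j$ and
$$h=aB^{2\sigma}S^2\mu^{-2-(n-2)\sigma}g
=aB^{2\sigma}\hbar^{\gamma(k\sigma-2)}g.$$
By (\ref{eq:weight}) and (\ref{eq:g}), these coefficients are bounded for
$0\leq\tau\leq S$, uniformly in $\hbar$. Lemma~\ref{lem:wkb} provides a solution
in the uniqueness class of Prop.~\ref{prop:local}, so
$\tau(t_*^\hbar)\geq t_1S$. We have shown that
$\tau(t_*^\hbar)\asymp\hbar^{1-\gamma}$, which is (\ref{eq:sharp}) by
(\ref{eq:gap}).

Finally, let $T=\pi/2\omega$ and $\gamma=2/(k\sigma)$, so that $t_0=0$, $\mu=1$
and $v(0)=u_0$. The argument for the bound from below applies to any nonzero
multiple of $\chi$. If $\sigma$ is an integer, it also applies to any Gaussian
$u_0$, since $w_0=u_0/\chi$ is then in ${\mathcal A}$. For these data, the bound
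from above is the second part of the theorem.~\qed

\end{document}
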